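\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ilimit}{\varprojlim}

\begin{document}

\title{Dimension Quotients, Free Products and Limits of Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikhailov and Passi expressed the fourth dimension quotient of a group as the cokernel of a map between two limits over its free presentations. We give a short self-contained proof of this theorem, valid in every degree. It rests on one derivation and one representation by $2\times2$ matrices, and it needs no free group rings, Fox calculus or derived functors.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and $\mathfrak g$ the kernel of the augmentation $\mathbb Z[G]\to\mathbb Z$. The dimension subgroup $D_n(G)=G\cap(1+\mathfrak g^n)$ contains the lower central term $\gamma_n(G)$. The two coincide if $G$ is free (\cite{Magnus:1937}, \cite{Witt:1937}) or if $n\leq3$, but Rips \cite{Rips:1972} found a group for which the dimension quotient $D_4(G)/\gamma_4(G)$ is non-trivial. Accounts of the subject can be found in \cite{Gupta:1987} and \cite{MP:2009}.

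\medskip
Several invariants of $G$ are limits of functors on the category of free presentations $R\hookrightarrow F\twoheadrightarrow G$. Examples are the even-dimensional homology groups \cite{EM:2008} and certain derived functors of $G/\gamma_2(G)$ \cite{MP:2016}. Mikhailov and Passi showed that the fourth dimension quotient can also be recovered from such limits. Their main theorem (\cite{MP:2019}, Theorem 1) is the case $n=4$ of the following statement.

\begin{theorem}\label{thdim}
For every group $G$ and every $n\geq2$, the inclusion $R\cap\gamma_2(F)\subseteq\gamma_2(F)$ and the projection $F\to G$ induce a short exact sequence
$$
\ilimit\frac{R\cap\gamma_2(F)}{\gamma_2(R)(R\cap\gamma_n(F))}\hookrightarrow
\ilimit\frac{\gamma_2(F)}{\gamma_2(R)\gamma_n(F)}\twoheadrightarrow
\frac{D_n(G)}{\gamma_n(G)},
$$
which is natural in $G$.
\end{theorem}

The proof in \cite{MP:2019} computes generators of several subgroups determined by ideals of $\mathbb Z[F]$, and combines this with derived functors and higher limits. Mikhailov later gave a basis-free proof for $n=4$ \cite{M:2024}, and then settled all degrees by Fox calculus \cite{M:2026}. The result of \cite{M:2026} is phrased in terms of boundary limits and readily implies Theorem \ref{thdim}. Its proof is the simplest earlier one known to us. Our contribution is a simpler proof, and we do not claim the statement as new.

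\medskip
All three earlier proofs pass through the subgroup
\begin{equation}\label{gen}
F\cap(1+\mathfrak r\mathfrak f+\mathfrak f^n)
\end{equation}
or its mirror image. Here $\mathfrak f$ and $\mathfrak r$ are the kernels of the maps from $\mathbb Z[F]$ to $\mathbb Z$ and to $\mathbb Z[G]$. One has to show that (\ref{gen}) maps onto $D_n(G)$, that its elements represent elements of the limit, and that every element of the limit is so represented. In \cite{M:2026} this takes Lemmas 2--6. They use the structure of $\mathfrak r/\mathfrak r\mathfrak f$, the Fox expansions of group ring elements and of derivations, and the vanishing of an auxiliary limit.

Our proof omits (\ref{gen}) and all of these tools. The limit is the zero set of a derivation $d$ that compares the two copies of $F$ in $F*F$. Reduced modulo $d(R)$, this derivation becomes a function on $G$, and the condition $g-1\in\mathfrak g^n$ can be applied to it directly. This lifts every element of $D_n(G)$ to the limit. The opposite inclusion is read off from one entry of a matrix over $\mathbb Z[G]$. Neither step requires $F$ to be free.

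The derivation $d$ and the commutator estimate (\ref{comm1}) are those of \cite{M:2026}, Lemma 6. The description of limits as equalizers is due to S.\,O.~Ivanov (see \cite{MP:2019}, Section 2). Extending a derivation linearly to the group ring is standard (\cite{HS}, Chapter VI), and the use of triangular matrices goes back to Magnus \cite{Magnus:1939}. We prove everything that we use.

\medskip
Section 2 contains the equalizer lemma and two facts on commutators. Section 3 establishes the two inclusions just described, and Section 4 deduces Theorem \ref{thdim}. The results of \cite{MP:2019} on the third Fox subgroup are independent of this theorem and are not treated here.

\section{Preliminaries}

\subsection{Limits as equalizers}
Let $\mathcal E$ be the category whose objects are the epimorphisms $c=(F\twoheadrightarrow G)$ with $F$ free, and whose morphisms are the homomorphisms over $G$. By freeness, every object maps to every other object. The coproduct $c\sqcup c$ is $F*F\twoheadrightarrow G$, with the two inclusions $i_1,\,i_2:F\to F*F$.

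The limit of a functor $\mathcal F$ from $\mathcal E$ to groups is the group of families $x_c\in\mathcal F(c)$ such that $\mathcal F(\alpha)x_c=x_{c'}$ for all $\alpha:c\to c'$. If $\mathcal F$ has abelian values, as the functors of Theorem \ref{thdim} do for $n=4$, this is also its limit in the category of abelian groups.

\begin{lemma}\label{equalizer}
For each $c\in\mathcal E$, evaluation at $c$ identifies $\ilimit\mathcal F$ with
$$
\{x\in\mathcal F(c)\mid\mathcal F(i_1)x=\mathcal F(i_2)x\}.
$$
\end{lemma}

\begin{proof}
A compatible family is determined by $x_c$, because $c$ maps to every object, and it satisfies $\mathcal F(i_1)x_c=x_{c\sqcup c}=\mathcal F(i_2)x_c$. Conversely, suppose that $\mathcal F(i_1)x=\mathcal F(i_2)x$. Any two morphisms $\alpha,\,\beta:c\to c'$ have the form $\mu i_1,\,\mu i_2$ with $\mu:c\sqcup c\to c'$. Hence $x_{c'}:=\mathcal F(\alpha)x$ does not depend on $\alpha$, and these elements form a compatible family with $x_c=x$.
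\end{proof}

\subsection{Commutators}
Put $[x,\,y]=xyx^{-1}y^{-1}$. Let $A$ be an abelian normal subgroup of a group $E$, regarded as an $E$-module by conjugation. Then $(e-1)a=[e,\,a]$ for $e\in E$ and $a\in A$, so that
\begin{equation}\label{comm1}
(e_1-1)\cdots(e_k-1)A\subseteq\gamma_{k+1}(E)\qquad(e_1,\ldots,e_k\in E).
\end{equation}
Next let $J$ be a two-sided ideal of a ring, and $U$ a group of units contained in $1+J$. By induction on $k$, the identity
$$
[x,\,y]-1=\big((x-1)(y-1)-(y-1)(x-1)\big)x^{-1}y^{-1}
$$
gives
\begin{equation}\label{comm2}
\gamma_k(U)\subseteq1+J^k.
\end{equation}

\section{Dimension subgroups and free products}

Fix $n\geq2$ and an epimorphism $F\twoheadrightarrow G$, $u\mapsto\bar u$, with kernel $R$. In this section $F$ may be any group. Let $S$ be the kernel of the induced map $F*F\twoheadrightarrow G$, and set
$$
N:=\gamma_2(S)\gamma_n(F*F),\qquad
P:=\{w\in F\mid i_1(w)i_2(w)^{-1}\in N\}.
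$$
The next two lemmas show that the image of $P$ in $G$ is exactly $D_n(G)$.

\begin{lemma}\label{lift}
Every element of $D_n(G)$ has a preimage in $P$.
\end{lemma}

\begin{proof}
The normal subgroup $A:=SN/N$ of $(F*F)/N$ is abelian. We write it additively. Conjugation makes it a module over $(F*F)/S=G$, and $\mathfrak g^{n-1}A=0$ by (\ref{comm1}). Define
$$
d:F\to A,\qquad d(u):=i_1(u)i_2(u)^{-1}N,
$$
so that $P=d^{-1}(0)$. From
$$
i_1(uv)i_2(uv)^{-1}=i_1(u)\big(i_1(v)i_2(v)^{-1}\big)i_1(u)^{-1}\cdot i_1(u)i_2(u)^{-1}
$$
we get
\begin{equation}\label{der}
d(uv)=d(u)+\bar u\,d(v).
\end{equation}
In particular, $d(rv)=d(r)+d(v)$ for $r\in R$ and $v\in F$. Hence $d(R)$ is a subgroup of $A$, and $\bar v\mapsto d(v)+d(R)$ is a well-defined function on $G$. Extend it to an additive map $\delta:\mathbb Z[G]\to A/d(R)$. For each $v\in F$,
$$
\delta\big(a(\bar v-1)\big)=a\,d(v)+d(R)\qquad(a\in\mathbb Z[G]).
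$$
Indeed, this is (\ref{der}) when $a=\bar u\in G$, and both sides are additive in $a$. Taking $a\in\mathfrak g^{n-1}$, we obtain $\delta(\mathfrak g^n)=0$.

Now let $\bar u\in D_n(G)$. Then $\delta(\bar u)=\delta(1)=0$, which means that $d(u)=d(r)$ for some $r\in R$. Therefore $d(r^{-1}u)=0$, and $r^{-1}u\in P$ is the required preimage.
\end{proof}

\begin{lemma}\label{detect}
If $w\in P$, then $\bar w\in D_n(G)$ and $w\in\gamma_2(F)$.
\end{lemma}

\begin{proof}
Define a homomorphism $\theta:F*F\to GL_2(\mathbb Z[G])$ on the two free factors by
$$
\theta(i_1(u))=\begin{pmatrix}\bar u&\bar u-1\\0&1\end{pmatrix},\qquad
\theta(i_2(u))=\begin{pmatrix}\bar u&0\\0&1\end{pmatrix}.
$$
The group $\theta(S)$ consists of upper unitriangular matrices, so it is abelian and $\theta(\gamma_2(S))=1$. The whole image of $\theta$ lies in $1+M_2(\mathfrak g)$, so (\ref{comm2}) gives $\theta(N)\subseteq1+M_2(\mathfrak g^n)$. Since
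$$
\theta\big(i_1(w)i_2(w)^{-1}\big)=\begin{pmatrix}1&\bar w-1\\0&1\end{pmatrix},
$$
we conclude that $\bar w-1\in\mathfrak g^n$.

Finally, the retraction of $F*F$ onto the first factor that kills the second sends $i_1(w)i_2(w)^{-1}$ to $w$. It sends $N\subseteq\gamma_2(F*F)$ into $\gamma_2(F)$, whence $w\in\gamma_2(F)$.
\end{proof}

\section{Proof of Theorem \ref{thdim}}

Consider the functors
$$
\mathcal K:=\frac{R\cap\gamma_2(F)}{\gamma_2(R)(R\cap\gamma_n(F))},\qquad
\mathcal T:=\frac{\gamma_2(F)}{\gamma_2(R)\gamma_n(F)}
$$
on $\mathcal E$. The modular law gives
\begin{align*}
&R\cap\gamma_2(R)\gamma_n(F)=\gamma_2(R)(R\cap\gamma_n(F)),\\
&\gamma_2(F)\cap R\gamma_n(F)=(R\cap\gamma_2(F))\gamma_n(F),
\end{align*}
so $\mathcal K$ embeds in $\mathcal T$ as the kernel of $\mathcal T\to G/\gamma_n(G)$.

Fix a presentation $c=(F\twoheadrightarrow G)$. By Lemma \ref{equalizer},
$$
\ilimit\mathcal K=\mathcal K(c)\cap\ilimit\mathcal T,
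$$
that is, $\ilimit\mathcal K$ is the kernel of $\ilimit\mathcal T\to G/\gamma_n(G)$. Since $\mathcal T(c\sqcup c)=\gamma_2(F*F)/N$ and $P\subseteq\gamma_2(F)$, the same lemma gives
\begin{equation}\label{limP}
\ilimit\mathcal T=\frac{P}{\gamma_2(R)\gamma_n(F)}.
\end{equation}
By Lemmas \ref{lift} and \ref{detect}, the image of this group in $G/\gamma_n(G)$ is $D_n(G)/\gamma_n(G)$. This proves exactness.

\medskip
For naturality, let $\varphi:G\to G_1$ be a homomorphism and $G_1=F_1/R_1$ a free presentation, with associated groups $N_1$ and $P_1$. Lift $\varphi$ to $\alpha:F\to F_1$. Then $\alpha*\alpha$ maps $N$ into $N_1$, so $\alpha(P)\subseteq P_1$. If $\beta$ is another lift, then $(\alpha,\,\beta):F*F\to F_1$ maps $S$ into $R_1$, and hence $N$ into $\gamma_2(R_1)\gamma_n(F_1)$. Thus $\alpha$ and $\beta$ induce the same map on (\ref{limP}), and these maps make $\ilimit\mathcal T$ a functor of $G$. Since $\alpha$ covers $\varphi$ and carries $R$ into $R_1$, they are compatible with both arrows of the sequence. \qed

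\bigskip
\noindent{\bf Remark.} Section 3 applies to the identity map $F=G$ as well. If $S$ is the kernel of the folding map $G*G\to G$, it gives
$$
D_n(G)=\{g\in G\mid i_1(g)i_2(g)^{-1}\in\gamma_2(S)\gamma_n(G*G)\}.
$$

\medskip
\noindent{\bf Remark.} The proof in \cite{M:2026} also shows that $P$ equals the subgroup (\ref{gen}). Theorem \ref{thdim} does not need this, but the same two computations yield it.

For one inclusion, extend $d$ additively to $\mathbb Z[F]$. By (\ref{der}), $d(a(v-1))=\bar a\,d(v)$ for $a\in\mathbb Z[F]$ and $v\in F$. So $d$ vanishes on $(\mathfrak r+\mathfrak f^{n-1})\mathfrak f$, and (\ref{gen}) lies in $P$.

For the other, let $L$ be the left $\mathbb Z[G]$-module $\mathfrak f/\mathfrak r\mathfrak f$. Repeat the proof of Lemma \ref{detect} in the ring $\left(\begin{smallmatrix}\mathbb Z[G]&L\\0&\mathbb Z\end{smallmatrix}\right)$, with the class of $u-1$ as the upper right entry of $\theta(i_1(u))$, and with the ideal $J=\left(\begin{smallmatrix}\mathfrak g&L\\0&0\end{smallmatrix}\right)$ in place of $M_2(\mathfrak g)$. The upper right entries of $J^n$ lie in $\mathfrak g^{n-1}L=(\mathfrak r\mathfrak f+\mathfrak f^n)/\mathfrak r\mathfrak f$. Hence $w-1\in\mathfrak r\mathfrak f+\mathfrak f^n$ for every $w\in P$.

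\end{document}
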